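\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\vre}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sequences of iterated function systems]{A short proof of Broderick's theorem on sequences of iterated function systems}
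\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broderick proved that, for two smooth symmetric iterated function systems with different limit sets and derivatives below $1/2$, an infinite word in the two systems can generate the limit set of a single smooth system only if it is eventually periodic. We give a short proof. By compactness, the limit sets of two tails of the word are related by a map with derivative close to $1$, and a fixed point argument shows that these tails are equal. We also show that the symmetry hypothesis cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a finite union of compact intervals. An \emph{iterated function system} (IFS) on $D$ is a finite nonempty family $\F$ of contractions $D\to D$ with pairwise disjoint images. As usual, a contraction is a map with Lipschitz constant less than $1$. The system is \emph{$C^{1+\alpha}$-diffeomorphic} if its maps are injective and have nowhere vanishing, $\alpha$-H\"older derivatives. We put $F(A)=\bigcup_{f\in\F}f(A)$, and similarly for other letters. A word $\WW=(\W_1,\W_2,\dots)$ whose letters are IFSs on $D$ has the \emph{limit set}
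\[
C(\WW)=\bigcap_{n\ge1}(W_1\circ\dots\circ W_n)(D).
\]
The constant word $(\F,\F,\dots)$ gives the usual limit set $C(\F)$.

Broderick \cite{Br} asked when a word in two systems has the same limit set as a single system. The question comes from Sturmian Hamiltonians, whose spectra are conjectured in \cite{Br} to be dynamically defined exactly when the frequency has an eventually periodic continued fraction expansion.

Call an IFS $\F$ on an interval $I$ \emph{symmetric} if $F(A)$ is symmetric about the midpoint of $I$ whenever the compact set $A$ is. The main theorem of \cite{Br} is the following.\footnote{Let $R$ be the reflection of $I$. The definition of symmetry printed in \cite{Br} asks that $R\circ f\in\F$ for each $f\in\F$, while the theorem there assumes $f'\in(0,1/2)$. For increasing maps the appropriate condition is $R\circ f\circ R\in\F$. Each of these conditions implies symmetry in our sense, and we allow derivatives of either sign, so both readings are covered.}

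\begin{theorem}[{\cite[Theorem 1.2]{Br}}]\label{main}
Let $\F$ and $\G$ be symmetric $C^{1+\alpha}$-diffeomorphic IFSs on a compact interval $I$, with $C(\F)\ne C(\G)$ and $0<|f'|<1/2$ on $I$ for all $f\in\F\cup\G$. If $\WW\in\{\F,\G\}^\N$ satisfies $C(\WW)=C(\h)$ for some $C^{1+\beta}$-diffeomorphic IFS $\h$, then $\WW$ is eventually periodic.
\end{theorem}

The proof in \cite{Br} has two parts. The first treats systems that preserve the endpoints of $I$, using Sullivan's convergence theorem for rescaled compositions \cite{Su} and an extraction of limiting prefixes and suffixes. The second reduces Theorem \ref{main} to that case, using estimates on the relative positions of gaps and the Morse--Hedlund theorem. We need neither these tools nor the division into cases. Instead we prove the following statement directly. Here $\conv$ is the convex hull and $d$ is the Hausdorff distance.

\begin{theorem}\label{general}
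Consider words in a finite alphabet of $C^{1+\alpha}$-diffeomorphic IFSs on a compact interval $I$. Suppose there is $\delta>0$ such that, for all words $\UU$ and $\VV$,
\begin{enumerate}[\upshape(a)]
\item one of $\conv C(\UU)$ and $\conv C(\VV)$ contains the other;
\item if $\U_1\ne\V_1$, then $d(C(\UU),C(\VV))\ge\delta$.
\end{enumerate}
If a word $\WW$ satisfies $C(\WW)=C(\h)$ for some $C^{1+\beta}$-diffeomorphic IFS $\h$, then $\WW$ is eventually periodic.
\end{theorem}

In the setting of Theorem \ref{main}, symmetry gives (a) at once, and the bound $1/2$ gives (b) by the triangle inequality. The endpoint-preserving theorem of \cite{Br} also follows (Corollary \ref{endpoints}).

We take from \cite{Br} the idea of comparing two tails of $\WW$ by iterating one map of $\h$ and applying the pigeonhole principle. The compactness of rescaled pieces of a hyperbolic Cantor set is familiar from Sullivan \cite{Su} and Bedford and Fisher \cite{BF}. Reducing well-separated pieces to finitely many models is an idea of Cooper and Pignataro \cite{CP}. Our Lemma \ref{rigid} is in the spirit of the discreteness theorems for symmetries of Cantor sets of Funar and Neretin \cite{FN} and Levin \cite{Le}. No result of these papers is assumed below. What shortens the proof is the observation that (a) supplies a fixed point at every scale.

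\section{Proof of Theorem \ref{general}}

We first show that a map with derivative close to $1$ cannot carry the limit set of one word onto that of a different word. We then use $\h$ to construct such a map between the limit sets of two tails of $\WW$.

Assume $I=[0,1]$. Decrease $\delta$ so that $\delta\le1$ and the images of any two distinct maps in the same letter are at least $\delta$ apart. Let $\sigma$ be the shift on words. A \emph{stage-$n$ branch} of $\UU$ is a map $\varphi=w_1\circ\dots\circ w_n$ with $w_i\in\U_i$; at stage $0$ it is the identity. The images of the stage-$n$ branches are disjoint intervals covering $C(\UU)$, and
\begin{equation}\label{piece}
C(\UU)\cap\varphi(I)=\varphi\big(C(\sigma^n\UU)\big).
\end{equation}

We use the classical distortion estimate in its elementary form.

\begin{lemma}\label{distortion}
Given finitely many contracting $C^{1+\alpha}$ diffeomorphisms of a compact interval $J$ into itself, there are $M,L\ge1$ such that every composition $\varphi$ of them satisfies
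\begin{gather}
\big|\log|\varphi'(x)|-\log|\varphi'(y)|\big|\le M|x-y|^\alpha,\label{holder}\\
\frac1L\,\frac{|x-y|}{|s-t|}\le\frac{|\varphi(x)-\varphi(y)|}{|\varphi(s)-\varphi(t)|}\le L\,\frac{|x-y|}{|s-t|}\label{ratio}
\end{gather}
for all $x,y,s,t\in J$ with $s\ne t$.
\end{lemma}

\begin{proof}
The given maps $w$ have a common Lipschitz constant $\lambda<1$, and the functions $\log|w'|$ have a common $\alpha$-H\"older constant $M_0$. By the chain rule, the left side of \eqref{holder} is at most $\sum_{i\ge0}M_0(\lambda^i|x-y|)^\alpha$, which proves \eqref{holder}. The mean value theorem then gives \eqref{ratio} with $L=\exp(M|J|^\alpha)$.
\end{proof}

Fix such an $L$ for the collection of all maps in all letters, and put $\vre=\delta/(2L)\le1/2$.

\begin{lemma}\label{rigid}
Let $g$ be a $C^1$ function on an interval containing $C(\UU)$. If $|g'-1|\le\vre$ and $g(C(\UU))=C(\VV)$, then $\UU=\VV$.
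\end{lemma}

\begin{proof}
Put $A_n=C(\sigma^n\UU)$ and $B_n=C(\sigma^n\VV)$. We prove by induction that $\UU$ and $\VV$ share their first $n$ letters, and that some stage-$n$ branch $\varphi$ satisfies
\[
g(\varphi(A_n))=\varphi(B_n).
\]
For $n=0$ this is the hypothesis. Suppose it holds for $n$.

The increasing map $g$ sends the interval $X=\varphi(\conv A_n)$ onto $\varphi(\conv B_n)$. By (a), one of these intervals contains the other. So $g(x)-x$ is nonnegative at one endpoint of $X$ and nonpositive at the other, and $g$ has a fixed point $q\in X$. Hence
\[
|g(x)-x|\le\vre|x-q|\le\vre|\varphi(1)-\varphi(0)|\qquad\text{for all }x\in X.
\]
By \eqref{ratio}, the bijection $\tilde g=\varphi^{-1}\circ g\circ\varphi\colon A_n\to B_n$ moves each point by at most $L\vre=\delta/2$. Thus $d(A_n,B_n)<\delta$, and (b) gives $\U_{n+1}=\V_{n+1}$.

Both $A_n$ and $B_n$ are now covered by the intervals $w(I)$, $w\in\U_{n+1}$. These are at least $\delta$ apart, so $\tilde g$ maps $A_n\cap w(I)$ onto $B_n\cap w(I)$ for each $w$. By \eqref{piece} this says that $\tilde g(w(A_{n+1}))=w(B_{n+1})$, so the branch $\varphi\circ w$ completes the induction.
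\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $K=C(\WW)=C(\h)$ and $K_n=C(\sigma^n\WW)$. At most one letter consists of a single map, since two such letters would have the same one-point limit set by (a), contrary to (b). We may assume that $\WW$ is not eventually constant. Then $\W_{n+1}$ has at least two maps for infinitely many $n$. We consider only these $n$, for which $\delta\le\diam K_n\le1$.

Choose any $h\in\h$. Let $p\in K$ be its fixed point, and let $J$ be the component of its domain containing $p$, so that $h(J)\subset J$. Since $K=H(K)$ and the maps of $\h$ are injective with disjoint images, a point $x\in J$ belongs to $K$ if and only if $h(x)$ does. Moreover, $h(J)$ is one of finitely many disjoint compact intervals covering $K$. So there is $\rho>0$ such that every point of $K\setminus h(J)$ is at distance at least $\rho$ from $p$.

\smallskip
\emph{Step 1: infinitely many $K_n$ are copies of one set.}
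For each $i$, let $\varphi_i$ be the stage-$i$ branch of $\WW$ whose image contains $p$. Put $E_n=\varphi_n(K_n)=K\cap\varphi_n(I)$. Then
\begin{equation}\label{separated}
\dist(y,E_n)\ge\frac\delta L\diam E_n\qquad\text{for all }y\in K\setminus E_n.
\end{equation}
Indeed, let $i<n$ be the last index with $y\in\varphi_i(I)$. The point $\varphi_i^{-1}(y)$ and the set $\varphi_i^{-1}(E_n)$ lie in the images of different maps of $\W_{i+1}$, so they are at least $\delta$ apart. The set has diameter at most $1$, and \eqref{ratio} gives \eqref{separated}.

For large $n$ we have $E_n\subset J$. As $\diam E_n>0$, there is a largest $j_n\ge0$ with $E_n\subset h^{j_n}(J)$. Write $E_n=h^{j_n}(P_n)$ with $P_n\subset K\cap J$. The set $P_n$ contains $p$ and, by maximality, a point outside $h(J)$. Hence $\diam P_n\ge\rho$. If $y\in(K\cap J)\setminus P_n$, then $h^{j_n}(y)\in K\setminus E_n$. So \eqref{separated}, together with \eqref{ratio} for the iterates of $h|_J$ (with constant $L'$, say), gives
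\[
\dist(y,P_n)\ge\frac{\delta}{LL'}\diam P_n\ge\frac{\delta\rho}{LL'}.
\]
Cut $J$ into finitely many intervals shorter than this last constant. Each $P_n$ is then the intersection of $K$ with a union of some of these intervals. There are only finitely many such sets, so after passing to a subsequence all the $P_n$ equal one set $P$. Put $Q=\conv P$. The maps
\[
u_n=\varphi_n^{-1}\circ h^{j_n}\colon Q\to\conv K_n
\]
are diffeomorphisms with $u_n(P)=K_n$.

\smallskip
\emph{Step 2: two of the copies are nearly isometric.}
By the chain rule,
\begin{equation}\label{chain}
\log|u_n'(x)|=\log|(h^{j_n})'(x)|-\log|\varphi_n'(u_n(x))|.
\end{equation}
Both terms on the right have uniformly bounded oscillation by \eqref{holder}, applied with exponent $\beta$ to the first. By the mean value theorem, $|u_n'|$ takes the value $\diam K_n/|Q|$, which lies between $\delta/|Q|$ and $1/|Q|$. The functions $\log|u_n'|$ are therefore uniformly bounded. In particular the $u_n$ are uniformly Lipschitz, so \eqref{chain} and \eqref{holder} show that the functions $\log|u_n'|$ are also equicontinuous.

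Pass to a subsequence along which the $u_n'$ have the same sign. By the Arzel\`a--Ascoli theorem it contains indices $n<m$ with $|u_m'/u_n'-1|\le\vre$ on $Q$. Then $g=u_m\circ u_n^{-1}$ maps $K_n$ onto $K_m$ and satisfies $|g'-1|\le\vre$ on $\conv K_n$. By Lemma \ref{rigid}, $\sigma^n\WW=\sigma^m\WW$, so $\WW$ is eventually periodic.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to check the two hypotheses of Theorem \ref{general} for the alphabet $\{\F,\G\}$.

\begin{proof}[Proof of Theorem \ref{main}]
Every $C(\UU)$ is an intersection of sets symmetric about the midpoint of $I$. The convex hulls of the limit sets are therefore concentric, which gives (a).

Let $\lambda<1/2$ be the maximum of $|f'(x)|$ over $f\in\F\cup\G$ and $x\in I$. Let $\Delta$ be the supremum of $d(C(\UU),C(\VV))$ over all pairs of words. It is finite, and it is positive because $C(\F)\ne C(\G)$. Since $F$ and $G$ are $\lambda$-Lipschitz for $d$, words with the same first letter have limit sets at distance at most $\lambda\Delta$. Now suppose $\U_1\ne\V_1$. Every word begins with one of these two letters, so its limit set is within $\lambda\Delta$ of $C(\UU)$ or of $C(\VV)$. By the triangle inequality,
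\[
\Delta\le2\lambda\Delta+d(C(\UU),C(\VV)).
\]
This is (b) with $\delta=(1-2\lambda)\Delta$.
\end{proof}

Although we did not need it, the other theorem of \cite{Br} can be recovered in the same way. The verification of (b) below rephrases the longest-gap argument of \cite[Lemma 2.1]{Br}. A \emph{gap} of a compact set is a bounded component of its complement.

\begin{corollary}[{\cite[Theorem 1.3]{Br}}]\label{endpoints}
Theorem \ref{main} remains true if symmetry and the bound $1/2$ are replaced by the condition $\conv F(I)=\conv G(I)=I$.
\end{corollary}

\begin{proof}
In either system, each endpoint of $I$ is the image of an endpoint. Hence $\conv C(\UU)=I$ for every $\UU$, which gives (a). It also follows that the gaps of $C(\UU)$ are the gaps of $U_1(I)$ together with the images of the gaps of $C(\sigma\UU)$ under the maps of $\U_1$.

Let $\tau(\UU,\VV)$ be the greatest length of a gap belonging to exactly one of $C(\UU)$ and $C(\VV)$, or $0$ if these sets are equal. Then $\tau$ satisfies the ultrametric inequality, and its supremum $T$ is positive. If $\lambda<1$ is a Lipschitz constant for all maps of $\F\cup\G$, then $\tau(\UU,\VV)\le\lambda T$ whenever $\U_1=\V_1$. If two words with different first letters had the same limit set, the ultrametric inequality would give $T\le\lambda T$, which is false.

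Thus $d(C(\UU),C(\VV))$ is positive on the compact set of pairs with $\U_1\ne\V_1$. It is continuous in the product topology, since words sharing their first $n$ letters have limit sets within $\lambda^n|I|$ of each other. This gives (b).
\end{proof}

The next example shows that symmetry cannot be omitted from Theorem \ref{main}, which answers \cite[Question 4.1]{Br}. As symmetry played no part in verifying (b), it also shows that (a) cannot be omitted from Theorem \ref{general}.

\begin{exa}\label{translate}
On $[0,1]$ let
\[
\F=\Big\{\frac x5,\ \frac{x+2}5\Big\},\qquad\G=\Big\{\frac{x+1}5,\ \frac{x+3}5\Big\}.
\]
Expanding in base $5$ shows that $C(\WW)=C(\F)+t$, where $t=\sum_{n\colon\W_n=\G}5^{-n}\in[0,1/4]$. In particular $C(\G)\ne C(\F)$. However, for every word $\WW$, the set $C(\WW)$ is the limit set of the affine IFS $\{f+4t/5\colon f\in\F\}$ on $[0,1]$.
\end{exa}

\section{Further Questions}

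Theorem \ref{general} gives one answer to the part of \cite[Question 4.2]{Br} concerning finitely many systems. With three letters it is not enough to assume that their limit sets are distinct. Take
\[
\F_1=\Big\{\frac x3,\frac{x+2}3\Big\},\quad
\F_2=\Big\{\frac x4,\frac{x+3}4\Big\},\quad
\F_3=\{f\circ g\colon f\in\F_1,\ g\in\F_2\}.
\]
These systems are symmetric and their limit sets have different dimensions. Yet all of the uncountably many concatenations of the blocks $(\F_1,\F_2)$ and $(\F_3)$ have limit set $C(\F_3)$.

For two letters, the bound $1/2$ was used only to verify (b).

\begin{question}
Is Theorem \ref{main} true with $1$ in place of $1/2$?
\end{question}

In Example \ref{translate} all the limit sets are translates of one another.

\begin{question}
Which other pairs $\F,\G$ admit a word that is not eventually periodic and has the limit set of a single $C^{1+\beta}$-diffeomorphic IFS?
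\end{question}

\begin{thebibliography}{9}

\bibitem{BF} T.\ Bedford and A.\ M.\ Fisher, \textsl{Ratio geometry, rigidity and the scenery process for hyperbolic Cantor sets}, Ergodic Theory Dynam.\ Systems {\bf 17} (1997), 531--564.

\bibitem{Br} R.\ Broderick, \textsl{Attractors of sequences of iterated function systems}, {\tt arXiv:1611.01196}.

\bibitem{CP} D.\ Cooper and T.\ Pignataro, \textsl{On the shape of Cantor sets}, J.\ Differential Geom.\ {\bf 28} (1988), 203--221.

\bibitem{FN} L.\ Funar and Yu.\ Neretin, \textsl{Diffeomorphisms groups of tame Cantor sets and Thompson-like groups}, {\tt arXiv:1411.4855}.

\bibitem{Le} G.\ Levin, \textsl{On symmetries of the IFS attractor}, {\tt arXiv:2402.03718}.

\bibitem{Su} D.\ Sullivan, \textsl{Differentiable structures on fractal-like sets, determined by intrinsic scaling functions on dual Cantor sets}, in The Mathematical Heritage of Hermann Weyl, Proc.\ Sympos.\ Pure Math.\ {\bf 48}, Amer.\ Math.\ Soc., Providence, RI, 1988, 15--23.

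\end{thebibliography}

\end{document}
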